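\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{A short construction of symplectic caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eliashberg and Etnyre that every
weak symplectic filling of a contact $3$--manifold is a domain in a closed
symplectic manifold. The cap is first built as a smooth manifold with a map
to $S^2$ which collapses the boundary to a point. A single formula of
Thurston's type then defines a symplectic form on the whole cap with exactly
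the prescribed boundary value. No symplectic handles, flux, Hamiltonian
isotopies, Legendrian surgery or Stein structures are needed. The cap is
simply connected and contains Eliashberg's cobordism.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(V,\xi)$ is a closed connected $3$--manifold with a co-oriented
contact structure. If $\alpha$ is a contact form for $\xi$, then $V$ is
oriented by $\alpha\wedge d\alpha$, and the inequality $\omega|_\xi>0$ for a
$2$--form $\omega$ means $\alpha\wedge\omega>0$. A symplectic $4$--manifold
is oriented by the square of its form. The definition of an open book
compatible with $\xi$ is recalled in Section~\ref{sec:cobord}.

Our purpose is to give a short proof of the two main theorems of
Eliashberg's paper \cite{E2}.

\begin{theorem}\label{thm:cobord}
Let $\omega$ be a closed $2$--form on $V$ with $\omega|_\xi>0$. Fix an open
book compatible with $\xi$. Denote by $W$ the cobordism obtained by attaching
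a $2$--handle along each binding component with the page framing, so that
$\partial W=(-V)\cup V'$ and $V'$ fibers over the circle. Then there is a
symplectic form on $W$ which restricts to $\omega$ on $V$ and to a positive
area form on each fiber of $V'$.
\end{theorem}

\begin{theorem}\label{thm:cap}
In the same situation, $W$ is contained in a compact simply connected
$4$--manifold $X$ with $\partial X=-V$, and $X$ carries a symplectic form
$\Omega$ whose restriction to $W$ has the properties stated in
Theorem~\ref{thm:cobord}. In particular, $\Omega|_V=\omega$ and
$H_1(X;\Z)=0$.
\end{theorem}

\begin{corollary}\label{cor:embed}
Let $(M,\Omega_M)$ be a compact symplectic $4$--manifold. Suppose that
$\partial M$ carries a contact structure $\xi$ which induces the boundary
orientation and satisfies $\Omega_M|_\xi>0$. Then $(M,\Omega_M)$ embeds as a
domain in a closed symplectic manifold. Moreover, weak (resp.\ strong)
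semi-fillability implies weak (resp.\ strong) fillability.
\end{corollary}

\begin{remark}
The symplectic form will be
\begin{equation}\label{eq:Omega}
\Omega=\wt\omega+C\,(\eta+K\,\pi^*\sigma).
\end{equation}
Here $\pi\colon X\to S^2$ is a map which sends $V$ to a point, $\sigma$ is an
area form on $S^2$, $\eta$ is a closed form which is positive on the fibers
of $\pi$, and $\wt\omega$ is a closed extension of $\omega$. The terms
multiplied by $C$ restrict to zero on $V$. So the constants $K$ and $C$ can
be made as large as we please, and no boundary value ever has to be
corrected.

Theorem~\ref{thm:cobord} uses only calculus of differential forms.
Theorem~\ref{thm:cap} uses in addition Poincar\'e duality and the textbook
facts on Dehn twists listed in Section~\ref{sec:fibr}. Giroux's existence
theorem for open books and the gluing of symplectic manifolds enter when we
pass to Corollary~\ref{cor:embed}, as they do in \cite{E2}. Earlier proofs,
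and the ideas borrowed from them, are discussed in Section~\ref{sec:other}.
\end{remark}

\section{Proof of Theorem \ref{thm:cobord}}\label{sec:cobord}

An \emph{open book} consists of a non-empty link $B\subset V$ and a fibration
$\theta\colon V\setminus B\to\R/2\pi\Z$ of the following kind. Each component
of $B$ has a tubular neighborhood with coordinates $u\in\R/2\pi\Z$ and
$z=re^{i\theta}$, $r\le1$, in which the angle $\theta$ is the given
fibration. We choose $u$ so that $du\wedge r\,dr\wedge d\theta>0$. The open
book is \emph{compatible} with $\xi$ if some contact form $\alpha$ for $\xi$
satisfies
\[
d\theta\wedge d\alpha>0\ \text{ on }V\setminus B,\qquad
\alpha\wedge r\,dr\wedge d\theta>0\ \text{ along }B.
\]
This is Giroux's condition: $d\alpha$ is positive on the pages, and $\alpha$
is positive on their oriented boundary. It holds for the compatible forms
used in \cite{E2}, where a normal form near $B$ is required as well. After
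shrinking the tubular neighborhood and rescaling $z$, we may assume that the
second inequality holds for all $r\le1$.

Choose a smooth non-decreasing function $\rho(r)$ which equals $r$ for
$r\le\frac12$ and equals $1$ near $r=1$, and extend it by $1$ to the rest of
$V$. The function $\rho e^{i\theta}$ and the form $\mu=\rho^2d\theta$ are
smooth on all of $V$. The $3$--forms $\alpha\wedge d\mu$ and
$\mu\wedge d\alpha$ are non-negative. The first is positive along $B$, and
the second is positive off $B$.

Orient $[0,\infty)\times V$ by $ds\wedge\alpha\wedge d\alpha$, where $s$ is
the first coordinate, and identify $V$ with $\{s=0\}$. Set
\[
\pi=s\rho e^{i\theta}\colon[0,\infty)\times V\to\C,\qquad
W_0=\{|\pi|\le2\}.
\]
Fix an area form $\sigma$ on $S^2=\C\cup\{\infty\}$ which equals
$d(|w|^2d\arg w)$ for $|w|\le2$. A $2$--form $\eta$ is \emph{positive on the
fibers} of $\pi$ at a given point if $\eta\wedge\pi^*\sigma>0$ there. On
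$W_0$ we have $\pi^*\sigma=d(s^2\mu)$, and hence
\begin{equation}\label{eq:positive}
d(s\alpha)\wedge\pi^*\sigma
=s^2\,ds\wedge(\alpha\wedge d\mu+2\,\mu\wedge d\alpha)>0
\quad\text{for }s>0.
\end{equation}
In particular, $\pi$ is a submersion for $s>0$.

The cobordism $W$ is a compactification of $W_0$. Indeed, on
$W_0\cap\{s\ge4\}$ we have $\rho\le\frac12$, so that $r\le\frac12$ and
$\pi=sz$. This set has one component for each component of $B$, and the
orientation preserving coordinates
\[
w=sz,\qquad \zeta=e^{-iu}/s
\]
identify each of them with $H\setminus\{\zeta=0\}$, where
\[
H=\{|w|\le2,\ |\zeta|\le\tfrac14\}\subset\C^2.
\]
Add the missing discs $\{\zeta=0\}$. We get a compact manifold $W$, to which
$\pi$ extends by the formula $\pi=w$. The part
$\{0\le s\le\min(4,2/\rho)\}$ of $W$ is a collar of $V$. Each $H$ is a
$2$--handle attached to this collar along a component of $B$. Its framing is
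given by the circles $z=\mathrm{const}$, which lie in the pages. Thus $W$ is
the cobordism of Theorem~\ref{thm:cobord}, $V'=\{|\pi|=2\}$, and $\pi|_{V'}$
is the fibration by capped pages.

\begin{lemma}\label{lm:eta}
There is a closed $2$--form $\eta$ on $W$ which equals $d(s\alpha)$ for
$s\le4$ and is positive on the fibers at every point of $W\setminus V$.
\end{lemma}

\begin{proof}
Take a function $\chi(s)$ equal to $s$ for $s\le5$ and to $0$ for $s\ge6$.
On each handle put $\tau=b(\zeta)\,\frac i2d\zeta\wedge d\bar\zeta$, where
$b\ge0$ is supported in $\{|\zeta|<\frac14\}$ and is positive for
$|\zeta|\le\frac15$. Extended by zero, $\chi\alpha$ and $\tau$ are smooth on
$W$. The form $\tau$ is closed, and $\tau\wedge\pi^*\sigma\ge0$. Set
\[
\eta=d(\chi\alpha)+L\tau,\qquad L>0.
\]
By \eqref{eq:positive}, this form is positive on the fibers for $0<s\le5$.
On the remaining compact set $\{|\zeta|\le\frac15\}$ we have
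$\tau\wedge\pi^*\sigma>0$, so it suffices to take $L$ large.
\end{proof}

The next lemma will be applied to both $W$ and $X$.

\begin{lemma}\label{lm:large}
Let $Z$ be a compact oriented $4$--manifold which has $-V$ as a boundary
component. Let $\pi\colon Z\to S^2$ be a smooth map, and let $\eta$ and
$\wt\omega$ be closed $2$--forms on $Z$. Suppose that
\begin{itemize}
\item[\rm a)] on a collar $[0,\varepsilon)\times V$ we have
$\pi=s\rho e^{i\theta}$ and $\eta=d(s\alpha)$, and $\wt\omega$ is the
pull-back of $\omega$;
\item[\rm b)] $\eta\wedge\pi^*\sigma\ge0$ on $Z$, and $\eta^2>0$ at each
point of $Z\setminus V$ where $\eta\wedge\pi^*\sigma=0$.
\end{itemize}
Then there is $K>0$ such that, for all large $C$, the form $\Omega$ given by
\eqref{eq:Omega} is symplectic and restricts to $\omega$ on $V$. If $\eta$ is
positive on the fibers along a given compact set, then so is $\Omega$ for
large $C$.
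\end{lemma}

\begin{proof}
Put $\Omega_0=\eta+K\pi^*\sigma$. Since $(\pi^*\sigma)^2=0$, we have
\begin{equation}\label{eq:square}
\Omega_0^2=\eta^2+2K\,\eta\wedge\pi^*\sigma.
\end{equation}
On the collar, $\eta^2=2s\,ds\wedge\alpha\wedge d\alpha$, so the set
$V\cup\{\eta^2>0\}$ is open. On its compact complement
$\eta\wedge\pi^*\sigma>0$ by b). Hence we can fix $K$ so large that
$\Omega_0^2>0$ on $Z\setminus V$.

At the points of $V$ we have $\Omega_0=ds\wedge\alpha$. Therefore
$\Omega=\wt\omega+C\Omega_0$ restricts to $\omega$ on $V$, and along $V$
\[
\wt\omega\wedge\Omega_0=ds\wedge\alpha\wedge\omega>0.
\]
The inequality $\wt\omega\wedge\Omega_0>0$ persists on an open neighborhood
$U$ of $V$ inside the collar. As $\wt\omega^2=0$ on the collar,
\[
\Omega^2=2C\,\wt\omega\wedge\Omega_0+C^2\,\Omega_0^2>0
\quad\text{on }U\text{ for every }C>0.
\]
On the compact set $Z\setminus U$ we have $\Omega_0^2>0$, and so $\Omega^2>0$
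there when $C$ is large. The last assertion follows from
$\Omega\wedge\pi^*\sigma=(\wt\omega+C\eta)\wedge\pi^*\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cobord}]
Pull $\omega$ back to $W_0$. Each $H\setminus\{\zeta=0\}$ is homotopy
equivalent to a circle, so the pull-back has a primitive there. Cutting off
this primitive near $\{\zeta=0\}$, we obtain a closed form $\wt\omega$ on
$W$. Now apply Lemma~\ref{lm:large} to $Z=W$, the form $\eta$ of
Lemma~\ref{lm:eta}, and the compact set $V'$.
\end{proof}

\section{Extension over the second disc}\label{sec:fibr}

It remains to extend $\pi$ and $\eta$ over the complementary disc in $S^2$.
Let $F$ be a closed connected oriented surface of genus $g$. We use three
standard facts of smooth topology.
\begin{itemize}
\item[(T1)] The mapping class group of $F$ is generated by Dehn twists about
non-separating curves. It is trivial for $g=0$. See
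\cite[Chapters 2 and 4]{FM}.
\item[(T2)] For $g\ge1$, let $c_1,\dots,c_{2g}$ be the standard chain of
non-separating curves: consecutive curves meet once, the others are disjoint,
and the complement of their union is a disc. The right-handed twists $t_i$
about these curves satisfy $(t_1\cdots t_{2g})^{4g+2}=1$. See
\cite[Proposition 4.12]{FM}.
\item[(T3)] Every word in right-handed twists is the boundary monodromy of a
Lefschetz fibration $\pi\colon Y\to D$ over a disc, with regular fiber $F$.
The manifold $Y$ is $F\times D$ with one $2$--handle attached along the curve
of each twist. Each singular fiber is $F$ with one of these curves, its
vanishing cycle, collapsed to a critical point. Near a critical point,
$\pi=z_1^2+z_2^2$ in orientation preserving complex coordinates on $Y$ and
$D$. See \cite[Section 8.2]{GS}.
\end{itemize}

\begin{lemma}\label{lm:lefschetz}
Every oriented $F$--bundle over the circle is the boundary of a Lefschetz
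fibration $\pi\colon Y\to D$ such that $Y$ is simply connected and all the
vanishing cycles are non-separating.
\end{lemma}

\begin{proof}
If $g=0$, take $Y=S^2\times D$. Otherwise (T2) expresses $t_1^{-1}$ as a
product of right-handed twists about non-separating curves. By conjugation,
the same holds for the inverse of the twist about any non-separating curve.
By (T1), it then holds for the monodromy of the bundle. Append the word in
(T2) to this product and apply (T3). The graph $\bigcup c_i$ carries
$\pi_1(F)$, and it becomes contractible when a disc is glued to each $c_i$.
Hence $\pi_1(Y)=1$.
\end{proof}

\begin{lemma}\label{lm:extend}
Let $Z$ be a compact oriented $4$--manifold with $H_1(Z;\R)=0$. Every closed
$2$--form defined near $\partial Z$ agrees, on a smaller neighborhood of
$\partial Z$, with a closed $2$--form on $Z$.
\end{lemma}

\begin{proof}
Use a cut-off function to extend the form to a $2$--form $\beta$ on $Z$. Then
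$d\beta$ has compact support in $\Int Z$. Since
$H^3_c(\Int Z;\R)\cong H_1(Z;\R)=0$, we have $d\beta=d\beta'$ for some
$\beta'$ with compact support in $\Int Z$. Take $\beta-\beta'$.
\end{proof}

The following is a relative form of the argument of Thurston and Gompf.

\begin{proposition}\label{prop:fiberwise}
Let $\pi\colon Y\to D$ be as in Lemma~\ref{lm:lefschetz}. Every closed
$2$--form which is defined near $\partial Y$ and is positive on the fibers
there agrees, near $\partial Y$, with a closed form $\eta$ on $Y$ such that
$\eta$ is positive on the fibers at all regular points and $\eta^2>0$ at all
critical points.
\end{proposition}

\begin{proof}
Let $\eta_0$ be an extension given by Lemma~\ref{lm:extend}. By the
Poincar\'e lemma, we can add to it an exact form supported near the critical
points so that, near each of them, $\eta_0$ is the standard symplectic form
$\omega_\st$ in the coordinates of (T3). Since $\pi$ is holomorphic in these
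coordinates, $\eta_0$ is positive on the fibers at all nearby regular points.
It is also positive on the fibers over an open neighborhood $U_0$ of
$\partial D$. All the fibers are homologous, so $\eta_0$ has positive
integral over each of them.

Fix $y\in D\setminus U_0$. Let $S$ be the fiber over $y$ with its critical
point, if any, removed. This surface is connected, because the vanishing
cycles are non-separating. The form $a=\eta_0|_S$ is positive outside a
compact set, and $\int_Sa>0$. So there is a compactly supported function
$\psi\colon S\to[0,1]$ such that $\psi=1$ wherever $a\le0$ and
$\int_S\psi a>0$. Choose a positive area form $\nu$ on $S$, scaled so that
$\int_S\psi\nu=\int_S\psi a$. The form $\psi(\nu-a)$ has compact support and
zero integral. It therefore equals $d\gamma_y$ for a compactly supported
$1$--form $\gamma_y$ on $S$, and
\[
a+d\gamma_y=(1-\psi)a+\psi\nu>0.
\]
Extend $\gamma_y$ to a $1$--form on $Y$ which vanishes near the critical
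points. Near those points $\eta_0+d\gamma_y=\omega_\st$, and elsewhere
positivity is an open condition. Hence $\eta_0+d\gamma_y$ is positive on the
fibers at all regular points over some open neighborhood
$U_y\subset\Int D$ of $y$.

Cover $D$ by $U_0$ and finitely many of the sets $U_y$. Call the latter
$U_1,\dots,U_n$, and call the corresponding forms $\gamma_1,\dots,\gamma_n$.
Put $\gamma_0=0$, take a subordinate partition of unity
$\varphi_0,\dots,\varphi_n$, and set
\[
\eta=\eta_0+d\Big(\sum_j(\varphi_j\circ\pi)\,\gamma_j\Big).
\]
This closed form equals $\eta_0$ near $\partial Y$ and near the critical
points. The functions $\varphi_j\circ\pi$ are constant on the fibers, so the
restriction of $\eta$ to a fiber is that of
$\sum_j(\varphi_j\circ\pi)(\eta_0+d\gamma_j)$. At regular points this is a
convex combination of positive forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
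Let $D=\{|w|\ge2\}\cup\{\infty\}\subset S^2$. The fibers of $V'$ are
connected, because $V\setminus B$ is connected and $\theta$ has degree one on
a meridian of $B$. So by Lemma~\ref{lm:lefschetz} the bundle
$-V'\to\partial D$ bounds a simply connected Lefschetz fibration $Y\to D$.
Glue $Y$ to $W$, using collars of $V'$ on which the two projections are
products. This gives a smooth manifold $X$ with $\partial X=-V$ and a smooth
map $\pi\colon X\to S^2$. Turning the cobordism $W$ upside down, we see that
$X$ is obtained from $Y$ by attaching $2$--handles. Thus $X$ is simply
connected.

The domain $Y^+=\{|\pi|\ge1\}\subset X$ is $Y$ with a collar added. The form
$\eta$ of Lemma~\ref{lm:eta} is defined near $\partial Y^+$ and is positive
on the fibers there. Keep this form on $\{|\pi|\le1\}$, and continue it over
$Y^+$ by Proposition~\ref{prop:fiberwise}. By Lemma~\ref{lm:extend}, there is
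a closed form $\wt\omega$ on $X$ which equals the pull-back of $\omega$ near
$V$. Conditions a) and b) of Lemma~\ref{lm:large} now hold for $Z=X$, and
$\eta$ is positive on the fibers along $V'$. That lemma gives the required
form $\Omega$.
\end{proof}

We now need two more published results. The first is Giroux's theorem
\cite{Gi} that every closed contact $3$--manifold has a compatible open book.
The second is the usual gluing statement, a consequence of the neighborhood
theorem for hypersurfaces \cite{Got}. If boundary components of two
symplectic manifolds are identified by an orientation reversing
diffeomorphism which matches the restrictions of the forms, then the union is
a symplectic manifold containing both pieces as domains.

\begin{proof}[Proof of Corollary \ref{cor:embed}]
For each component $V$ of $\partial M$ choose a compatible open book, apply
Theorem~\ref{thm:cap} to $\omega=\Omega_M|_V$, and glue the resulting cap to
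$M$. This proves the first statement. For the second, cap all the boundary
components of a semi-filling except the given one. A neighborhood of that
component is left unchanged.
\end{proof}

\begin{remark}
We also recover \cite[Theorem 3.1]{E2}. Let $\omega'$ be a closed $2$--form
on an oriented $F$--bundle over the circle which is positive on the fibers.
Take $Y$ as in Lemma~\ref{lm:lefschetz}, pull $\omega'$ back to a product
collar of $\partial Y$, and extend it by Proposition~\ref{prop:fiberwise}. By
\eqref{eq:square}, the form $\eta+K\pi^*\sigma$ is symplectic for large $K$,
and it restricts to $\omega'$ on $\partial Y$. Gluing $Y$ to $W$, we conclude
that \emph{every} form on $W$ with the properties of Theorem~\ref{thm:cobord}
extends to a simply connected cap. This applies in particular to the form
constructed in \cite{E2}.
\end{remark}

\section{Different ways of capping}\label{sec:other}

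We end by comparing the proof with the earlier ones and recording what it
owes to them. A survey of the earlier proofs is given in \cite{Oz}.

\medskip\noindent\textsl{Eliashberg's proof.}
The smooth manifold $X$ is the one used in \cite{E2}, and it goes back to
Akbulut and Ozbagci \cite{AO}. Lemma~\ref{lm:lefschetz} is the known
positive factorization argument on which both papers rely. That one can
arrange $H_1=0$ was observed by Kronheimer and Mrowka \cite{KM}. In
\cite{E2} the pieces of $X$ are made symplectic separately and then matched.
This requires a normal form near the binding and a model symplectic handle
attached by a contactomorphism. It then requires a correction of the flux of
the holonomy by forms supported near Lagrangian thimbles, and finally a
suspension of the remaining Hamiltonian diffeomorphism. The second argument
in \cite{E2} for filling fibrations uses theorems of Banyaga and Harer
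instead, and does not give $H_1=0$.

In the present proof, inequality \eqref{eq:positive} and Lemma~\ref{lm:eta}
take the place of the normal form and the model handle. The holonomy is never
considered. The form $\eta$ is extended rather than matched, and the only
obstruction to this is removed by Lemma~\ref{lm:extend}. Other versions of
the symplectic handle can be found in \cite{GaS,We}.

\medskip\noindent\textsl{Proofs by Legendrian surgery.}
Etnyre \cite{Et} proved Corollary~\ref{cor:embed} independently. He attaches
Weinstein handles along curves in the pages until the boundary is a homology
sphere, deforms the resulting filling into a strong one, and then quotes the
existence of concave fillings. The latter is a theorem in its own right. It
was deduced in \cite{EH} from the embedding of Stein domains in projective
surfaces \cite{LM}, and it was proved in \cite{Gay} by a further sequence of
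symplectic handle attachments. A variant due to Ozbagci and Stipsicz,
described in \cite{Ge}, replaces open books by the contact surgery
presentations of \cite{DG} and again relies on caps for Stein fillings. None
of these results is used here. The existence of simply connected concave
fillings is not new either; see \cite{EMM}.

\medskip\noindent\textsl{Borrowed techniques.}
The partition of unity in Proposition~\ref{prop:fiberwise} and the addition
of $K\pi^*\sigma$ are due to Thurston \cite{Th}. Their adaptation to singular
fibers, including relative versions, is due to Gompf \cite{Go1,Go2}. The two
non-negative $3$--forms in \eqref{eq:positive} also occur in Giroux's proof
that an open book determines its contact structure up to isotopy. The collar
form $\omega+d(s\alpha)$ comes from \cite{E1}. Adding a closed extension of
$\omega$ to a large multiple of a symplectic form is a known way to handle
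weak boundary conditions; see for example \cite{AM}.

Our contribution is the observation that, for the map
$\pi=s\rho e^{i\theta}$, the form $d(s\alpha)$ is already positive on the
fibers while $\pi^*\sigma$ vanishes along $V$. This allows Thurston's
argument to be run once over the entire cap, contact boundary included.

\begin{thebibliography}{EMM}

\bibitem[AM]{AM} B Acu, A Moreno, \emph{Planarity in higher-dimensional
contact manifolds}, arXiv:1810.11448

\bibitem[AO]{AO} S Akbulut, B Ozbagci, \emph{On the topology of compact Stein
surfaces}, Int. Math. Res. Not. (2002), no.~15; arXiv:math/0103106

\bibitem[DG]{DG} F Ding, H Geiges, \emph{A Legendrian surgery presentation of
contact $3$--manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004)
583--598

\bibitem[E1]{E1} Y Eliashberg, \emph{On symplectic manifolds with some
contact properties}, J. Differential Geom. 33 (1991) 233--238

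\bibitem[E2]{E2} Y Eliashberg, \emph{A few remarks about symplectic filling},
Geom. Topol. 8 (2004) 277--293

\bibitem[Et]{Et} J Etnyre, \emph{On symplectic fillings}, Algebr. Geom.
Topol. 4 (2004) 73--80

\bibitem[EH]{EH} J Etnyre, K Honda, \emph{On symplectic cobordisms}, Math.
Ann. 323 (2002) 31--39

\bibitem[EMM]{EMM} J Etnyre, H Min, A Mukherjee, \emph{On $3$--manifolds that
are boundaries of exotic $4$--manifolds}, arXiv:1901.07964

\bibitem[FM]{FM} B Farb, D Margalit, \emph{A primer on mapping class groups},
Princeton Univ. Press (2012)

\bibitem[Gay]{Gay} D Gay, \emph{Explicit concave fillings of contact
three-manifolds}, Math. Proc. Cambridge Philos. Soc. 133 (2002) 431--441

\bibitem[GaS]{GaS} D Gay, A Stipsicz, \emph{On symplectic caps},
arXiv:0908.3774

\bibitem[Ge]{Ge} H Geiges, \emph{Contact structures and geometric topology},
arXiv:1004.3172

\bibitem[Gi]{Gi} E Giroux, \emph{G\'eom\'etrie de contact: de la dimension
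trois vers les dimensions sup\'erieures}, Proc. ICM Beijing, vol.~2 (2002)
405--414

\bibitem[Go1]{Go1} R Gompf, \emph{Toward a topological characterization of
symplectic manifolds}, J. Symplectic Geom. 2 (2004) 177--206

\bibitem[Go2]{Go2} R Gompf, \emph{Locally holomorphic maps yield symplectic
structures}, Comm. Anal. Geom. 13 (2005) 511--525

\bibitem[GS]{GS} R Gompf, A Stipsicz, \emph{$4$--manifolds and Kirby
calculus}, Grad. Stud. Math. 20, Amer. Math. Soc. (1999)

\bibitem[Got]{Got} M Gotay, \emph{On coisotropic imbeddings of presymplectic
manifolds}, Proc. Amer. Math. Soc. 84 (1982) 111--114

\bibitem[KM]{KM} P Kronheimer, T Mrowka, \emph{Witten's conjecture and
Property P}, Geom. Topol. 8 (2004) 295--310

\bibitem[LM]{LM} P Lisca, G Mati\'c, \emph{Tight contact structures and
Seiberg--Witten invariants}, Invent. Math. 129 (1997) 509--525

\bibitem[Oz]{Oz} B Ozbagci, \emph{Embedding fillings of contact
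$3$--manifolds}, arXiv:math/0503352

\bibitem[Th]{Th} W\,P Thurston, \emph{Some simple examples of symplectic
manifolds}, Proc. Amer. Math. Soc. 55 (1976) 467--468

\bibitem[We]{We} C Wendl, \emph{Non-exact symplectic cobordisms between
contact $3$--manifolds}, arXiv:1008.2456

\end{thebibliography}

\end{document}
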